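\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\id}{\operatorname{id}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\sA{{\mathscr A}}
\def\sB{{\mathscr B}}
\def\sC{{\mathscr C}}
\def\sP{{\mathscr P}}
\def\sQ{{\mathscr Q}}
\def\vep{\varepsilon}

\title[A finite partition for singular flows]{A finite partition for singular flows, with applications to entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

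\begin{document}

\begin{abstract}
For a $C^1$ flow with hyperbolic singularities, Shi, Yang and Yang constructed a countable partition of uniformly bounded entropy whose itineraries determine orbits up to a scaled tubular neighborhood. We give a short proof of their theorem, in which the partition is finite. It records the position of a point relative to each singularity modulo one fixed homothety. No cross section, tower or passage time is involved.

As an application we recover their results on the entropy of flows away from homoclinic tangencies. The upper semi-continuity is obtained without an error term at the singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

\subsection{Singular flows}
Let $X$ be a $C^1$ vector field on a closed Riemannian manifold $M$, with flow $\phi_t$ and set of singularities $\Sing(X)$. Flow boxes shrink near a singularity, and it has been understood since the work of Liao~\cite{Liao} (see also~\cite{GY}) that the natural unit of length at a regular point $x$ is the speed $\|X(x)\|$. Accordingly, one replaces the usual Bowen ball by the {\em scaled Bowen ball} (compare~\cite{WW})
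$$
\Gamma_\beta(x)=\{y\in M: d(\phi_t(x),\phi_t(y))\le\beta\|X(\phi_t(x))\| \text{ for all } t\in\RR\}.
$$
A related object is built from the normal discs $N_x(a)=\exp_x\{v\perp X(x):\|v\|<a\}$. The {\em infinite $\beta$-scaled tubular neighborhood} of a regular point $x$, under both $X$ and $-X$, is the union over $s\in\RR$ of the discs $N_{\phi_s(x)}(\beta\|X(\phi_s(x))\|)$.

\subsection{Entropy theory for flows}
The entropy of a flow is computed from itineraries under the time-one map. For a partition $\sA$, write
$$
\sA^\infty(x)=\{y\in M:\phi_n(y)\in\sA(\phi_n(x))\text{ for all }n\in\ZZ\}.
$$
To use Liao's estimates in entropy theory, one wants a partition of finite entropy for which $\sA^\infty(x)$ lies in a scaled tubular neighborhood.

Shi, Yang and Yang~\cite{SYY} proved that such a partition exists when the singularities are hyperbolic. They pass a cross section through each singularity, cut it into countably many layers, estimate the passage time of each layer, and subdivide the $n$th layer into exponentially many cells. The entropy is then bounded by a tower argument and a lemma of Ma\~n\'e~\cite{Ma81}. With this partition they carried the upper semi-continuity theorem of Liao, Viana and Yang~\cite{LVY} over to singular flows away from homoclinic tangencies, up to an error proportional to the mass of the singularities.

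Pacifico, Yang and Yang obtained upper semi-continuity with no error for sectional hyperbolic flows~\cite{PYY21} and for an open and dense set of star flows~\cite{PYY25}. A criterion in terms of Lyapunov exponents, for $C^{1+\alpha}$ systems, is given in~\cite{LTTY}.

\subsection{Statement of the result: a finite partition}
The purpose of this paper is to give an elementary proof of the partition theorem of \cite[\S1.4]{SYY}, in the following stronger form.

\begin{main}\label{m.partition}
Let $X$ be a $C^1$ vector field whose singularities are all hyperbolic. For every $\beta>0$ there is a {\em finite} Borel partition $\sA$ of $M$ such that:
\begin{enumerate}[label={(\Roman*).}]
\item $\sA^\infty(x)\subset\Gamma_\beta(x)$ for every $x\in M$. If $x$ is regular and $y\in\sA^\infty(x)$, then the whole orbit of $y$ lies in the infinite $\beta$-scaled tubular neighborhood of $x$: for each $t\in\RR$ there is $s$ with $|s-t|<\beta$ and
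$$\phi_t(y)\in N_{\phi_s(x)}(\beta\|X(\phi_s(x))\|).$$
\item $H_\mu(\sA)\le\log\#\sA$ for every probability measure $\mu$.
\end{enumerate}
Furthermore, for $Y$ in a $C^1$ neighborhood of $X$ there are diffeomorphisms $h_Y$ of $M$, converging uniformly to the identity as $Y\to X$, such that $\sA_Y=h_Y(\sA)$ satisfies {\rm(I)} and {\rm(II)} for $Y$. In particular, $\Cl(h_Y(A))\to\Cl(A)$ in the Hausdorff topology for every $A\in\sA$.
\end{main}

Here is the idea. Fix a large number $\Lambda$. For each singularity $\sigma$, the partition records the vector $x-\sigma$ with a small relative error, but only up to multiplication by a power of $\Lambda$. Finitely many symbols suffice for this. Two orbits with the same itinerary then nearly agree at time $n$, up to a homothety of some ratio $\Lambda^{k_n}$. The distance to $\sigma$ changes by a bounded factor in unit time, so the integer $k_n$ cannot jump. Both orbits reach a definite distance from $\sigma$, so this integer is zero.

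\begin{remark}
The statement in~\cite{SYY} includes a parameter $L$, which belongs to the construction and does not appear in the conclusion. The two local theorems of \cite[\S1.3]{SYY} describe the cross section and the tower from which that construction proceeds. We bypass them and do not reprove them.
\end{remark}

\subsection{Applications: flows away from homoclinic tangencies}
The finite partition also serves the purpose for which the countable one was introduced. Let $\cT$ be the set of $C^1$ vector fields having a hyperbolic periodic orbit whose stable and unstable manifolds meet non-transversally. As in~\cite{SYY}, an invariant measure $\mu$ is {\em $\sA$-expansive} if $h_{top}(\sA^\infty(x),\phi_1)=0$ for $\mu$-almost every $x$. Here $h_{top}(K,\phi_1)$ is Bowen's entropy of the set $K$, defined by spanning or separated sets.

\begin{main}\label{m.tangency}
Let $X\notin\Cl(\cT)$ have only hyperbolic singularities. There are $\beta_0>0$ and a $C^1$ neighborhood $\cU$ of $X$ such that, for every $Y\in\cU$ and every $Y$-invariant probability $\mu$,
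$$
h_{top}(\Gamma^Y_{\beta_0}(x),\phi^Y_1)=0\quad\text{for $\mu$-almost every }x.
$$
Consequently, if $\beta\le\beta_0$ in Theorem~\ref{m.partition}, then $\mu$ is $\sA_Y$-expansive and $h_\mu(Y)=h_\mu(\phi_1^Y,\sA_Y)$.
\end{main}

\begin{main}\label{m.usc}
Let $X$ be as in Theorem~\ref{m.tangency}. Suppose that $X_n\to X$ in the $C^1$ topology, and that $X_n$-invariant probabilities $\mu_n$ converge weakly to $\mu$. Then
$$
\limsup_{n\to\infty}h_{\mu_n}(X_n)\le h_\mu(X).
$$
\end{main}

In \cite[\S1.5]{SYY} the right-hand side has an additional term $L_2\,\mu(\Sing(X))$. Li and Liu \cite[\S16.1]{LL} report that upper semi-continuity has recently been established for all vector fields away from tangencies (item 74 of their bibliography). We have not seen that proof, and claim no priority for the statement of Theorem~\ref{m.usc}.

\subsection{Structure of the paper}
Section~\ref{s.prelim} collects standard facts. The partition attached to one singularity is constructed in Section~\ref{s.local}, and Theorem~\ref{m.partition} is proved in Section~\ref{s.global}. These three sections use only textbook material.

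The remaining sections concern the applications. Section~\ref{s.tail} contains a criterion for a partition to have full entropy, and Sections~\ref{s.tangency} and~\ref{s.usc} prove Theorems~\ref{m.tangency} and~\ref{m.usc}. They rely on two published results of $C^1$ perturbation theory, which are stated in Section~\ref{s.tangency}.

\section{Preliminaries}\label{s.prelim}
From now on the singularities of $X$ are hyperbolic, so $S=\Sing(X)$ is finite. Embed $M$ smoothly in some $\RR^m$, with Euclidean norm $|\cdot|$. By compactness, $|x-y|$ and $d(x,y)$ agree up to a bounded factor, and so do $|v|$ and $\|v\|$ for tangent vectors.

All vector fields $Y$ in a bounded $C^1$ neighborhood of $X$ have a common Lipschitz constant $\ell$ as maps $M\to\RR^m$. We only consider such $Y$, and we drop the superscript in $\phi^Y_t$ and $\Gamma^Y_\beta$ when no confusion can arise. Gronwall's inequality gives, for all $t\in\RR$,
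\begin{equation}\label{e.gronwall}
|\phi_t(x)-\phi_t(y)|\le e^{\ell|t|}|x-y|,\qquad |Y(\phi_t(x))|\le e^{\ell|t|}|Y(x)|.
\end{equation}
Reversing time gives the corresponding lower bounds. Integrating $Y$ along an orbit, we also get
\begin{equation}\label{e.taylor}
\phi_t(x)-x=tY(x)+O(t^2)|Y(x)|,\qquad |t|\le1,
\end{equation}
uniformly in $x$ and $Y$.

\subsection{Hyperbolic singularities}
Let $\rho(x)$ be the smallest of the numbers $1$ and $|x-\sigma|$, $\sigma\in S$.

\begin{lemma}\label{l.hyp}
There are $c,r>0$ such that every $Y$ that is $C^1$ close to $X$ and vanishes on $S$ satisfies:
\begin{enumerate}[label={(\alph*)}]
\item $|Y(x)|\ge c\rho(x)$ for all $x\in M$;
\item $\sup_{n\in\ZZ}|\phi_n^Y(x)-\sigma|\ge r$ for all $\sigma\in S$ and $x\neq\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) holds for $X$ because each $DX(\sigma)$ is invertible and $M$ is compact. It persists because, for any $\vep>0$, we have $|Y-X|\le\vep\rho$ once $Y$ is close enough to $X$.

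For (b), work in a chart centered at $\sigma$ and write $\phi^Y_1(u)=Bu+g(u)$, where $B=D\phi^X_1(\sigma)$. Summing geometric series in the stable and unstable spaces of $B$ gives a constant $C$ such that $\sup|u_n|\le C\sup|u_{n+1}-Bu_n|$ for every bounded sequence $(u_n)_{n\in\ZZ}$. If $r$ is small and $Y$ is close to $X$, then $|g(u)|\le|u|/(2C)$ on the $r$-neighborhood of $\sigma$. An orbit contained in this neighborhood therefore satisfies $\sup|u_n|\le\frac12\sup|u_n|$, so it is the fixed point.
\end{proof}

Any $Y$ close to $X$ can be made to vanish on $S$ by a change of coordinates. Indeed, by the implicit function theorem each $\sigma\in S$ has a continuation $\sigma_Y$. In disjoint charts centered at the points of $S$, put
\begin{equation}\label{e.h}
h_Y(u)=u+\chi(u)\,\sigma_Y,
\end{equation}
where $\chi$ is a fixed bump function with $\chi(0)=1$, and let $h_Y$ be the identity elsewhere. As $Y\to X$ we have $h_Y\to\id$ in the $C^\infty$ topology. Hence the pull-back $h_Y^*Y$, which vanishes on $S$, tends to $X$ in the $C^1$ topology.

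\subsection{Scaled tubular neighborhoods}

\begin{lemma}\label{l.tube}
For every $\beta>0$ there is $\vep\in(0,\beta)$, independent of $Y$, with the following property. If $x$ is regular and $d(x,y)\le\vep\|Y(x)\|$, then $y\in N_{\phi_s(x)}(\beta\|Y(\phi_s(x))\|)$ for some $|s|<\beta$.
\end{lemma}

\begin{proof}
By~\eqref{e.taylor} we can fix $\tau\in(0,\beta)$ and $\kappa>0$ such that $d(\phi_{\pm\tau}(x),x)\ge\kappa\|Y(x)\|$ for all $x$ and $Y$. If $\vep<\kappa/2$, the function $s\mapsto d(\phi_s(x),y)$ is smaller at $0$ than at $\pm\tau$. Its minimum on $[-\tau,\tau]$ is then attained at an interior point $s$. For small $\vep$ this minimum is less than the injectivity radius, and the first variation formula gives $y=\exp_{\phi_s(x)}(v)$ with $v\perp Y(\phi_s(x))$ and $\|v\|\le\vep\|Y(x)\|$. By~\eqref{e.gronwall}, this bound is less than $\beta\|Y(\phi_s(x))\|$ when $\vep$ is small.
\end{proof}

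\section{Construction of the partition $\sA_\sigma$}\label{s.local}

\subsection{Vectors modulo a homothety}
Let $D$ be the Euclidean diameter of $M$, and fix
\begin{equation}\label{e.Lambda}
\Lambda>\max\{3e^{2\ell},\,2D/r\}.
\end{equation}
Let $\HH$ be the quotient of $\RR^m\setminus\{0\}$ by the relation $v\sim\Lambda v$ (a real Hopf manifold), and write $[v]$ for the class of $v$. Given $0<\delta\le\frac12$, call a set $P\subset\HH$ {\em $\delta$-small} if, whenever $[v],[w]\in P$,
$$
|\Lambda^kw-v|\le\delta|v|\quad\text{for some }k\in\ZZ.
$$
A subset of $\{|v|\ge1\}$ of diameter at most $\delta$ projects to a $\delta$-small set. Cutting the annulus $\{1\le|v|<\Lambda\}$ into finitely many such pieces, we see that $\HH$ has a finite Borel partition into $\delta$-small sets.

Let $\sP$ be any such partition. For $\sigma\in S$, let $\sA_\sigma$ be the finite partition of $M$ into $\{\sigma\}$ and the sets
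$$
\{x\ne\sigma:[x-\sigma]\in P\},\qquad P\in\sP.
$$

\subsection{The itinerary determines the scale}

\begin{proposition}\label{p.key}
Let $Y$ be as in Lemma~\ref{l.hyp}, and let $f=\phi_1^Y$. If $x$ and $y$ have the same $\sA_\sigma$-itinerary under $f$, then
$$
|f^n(x)-f^n(y)|\le\delta\,|f^n(x)-\sigma|\quad\text{for all }n\in\ZZ.
$$
\end{proposition}

\begin{proof}
If one of the points is $\sigma$, so is the other. Otherwise put $v_n=f^n(x)-\sigma$ and $w_n=f^n(y)-\sigma$. There are integers $k_n$ with $|\Lambda^{k_n}w_n-v_n|\le\delta|v_n|$, and we must show that they vanish. Since $\delta\le\frac12$,
\begin{equation}\label{e.ratio}
\tfrac12|v_n|\le\Lambda^{k_n}|w_n|\le\tfrac32|v_n|.
\end{equation}
As $\sigma$ is fixed, \eqref{e.gronwall} shows that $|v_n|$ and $|w_n|$ each change by a factor of at most $e^\ell$ when $n$ increases by one. Comparing~\eqref{e.ratio} at times $n$ and $n+1$ gives
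$$\Lambda^{|k_{n+1}-k_n|}\le3e^{2\ell}<\Lambda.$$
So $k_n=k$ does not depend on $n$.

Now take the supremum over $n$ in~\eqref{e.ratio}. Both $\sup|v_n|$ and $\sup|w_n|$ belong to $[r,D]$ by Lemma~\ref{l.hyp}(b). Hence $\Lambda^{|k|}\le2D/r<\Lambda$, and $k=0$.
\end{proof}

\subsection{Comparison with earlier constructions}
In~\cite{SYY}, a single symbol locates an orbit throughout its passage near $\sigma$. Passages can be arbitrarily long, so infinitely many symbols are needed and their entropy has to be estimated. Here a bounded amount of information is read at each step.

The geometry behind $\HH$ is familiar. Li, Gan and Wen~\cite{LGW} compactify the regular set by recording a direction at each singularity. Buzzi, Crovisier, Lima, Luo and Yang~\cite{BCLLY} divide lengths by a function comparable to the speed, which turns a punctured neighborhood of a hyperbolic singularity into an infinite cylinder, up to bounded distortion. Passing to $\HH$ wraps the axis of this cylinder around a circle. Proposition~\ref{p.key} says that along a full orbit nothing is lost by doing so.

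\section{The partition $\sA$}\label{s.global}

\begin{proof}[Proof of Theorem~\ref{m.partition}]
Let $\sQ$ be any finite Borel partition of $M$ into sets of Euclidean diameter at most $\delta$, and put
\begin{equation}\label{e.A}
\sA=\sQ\vee\bigvee_{\sigma\in S}\sA_\sigma,
\end{equation}
discarding empty sets. This partition is finite, so (II) holds.

Let $Y$ be as in Lemma~\ref{l.hyp}, and let $x,y$ have the same $\sA$-itinerary under $\phi_1^Y$. By Proposition~\ref{p.key} and Lemma~\ref{l.hyp}(a),
$$
|\phi_n(x)-\phi_n(y)|\le\delta\rho(\phi_n(x))\le(\delta/c)\,|Y(\phi_n(x))|,\qquad n\in\ZZ.
$$
By~\eqref{e.gronwall}, it follows that $|\phi_t(x)-\phi_t(y)|\le e^{2\ell}(\delta/c)|Y(\phi_t(x))|$ for all real $t$.

For an arbitrary $Y$ close to $X$, apply this to $h_Y^*Y$. The map $h_Y$ conjugates the two flows and is uniformly bi-Lipschitz. Therefore $\sA_Y=h_Y(\sA)$ satisfies
\begin{equation}\label{e.inclusion}
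\sA_Y^\infty(x)\subset\Gamma^Y_{C_0\delta}(x)\quad\text{for all }x\in M,
\end{equation}
where $C_0$ does not depend on $Y$, $\delta$, $\sP$ or $\sQ$. Choose $\delta$ so that $C_0\delta$ is at most the number $\vep$ of Lemma~\ref{l.tube}. Applying that lemma to $\phi_t(x)$ and $\phi_t(y)$ gives (I).

Finally, $\Cl(h_Y(A))=h_Y(\Cl(A))$ converges to $\Cl(A)$, because $h_Y\to\id$ uniformly.
\end{proof}

\section{Expansiveness with respect to a partition}\label{s.tail}

We now turn to the applications. The following criterion, a variant of a theorem of Bowen~\cite{B72}, appears in \cite[\S1.5]{SYY} for manifolds. We include a short proof. For a partition $\sB$, write $\sB^n=\bigvee_{j=0}^{n-1}f^{-j}\sB$.

\begin{proposition}\label{p.tail}
Let $f$ be a homeomorphism of a compact metric space, $\mu$ an invariant probability, and $\sA$ a countable Borel partition with $H_\mu(\sA)<\infty$. If $h_{top}(\sA^\infty(x),f)=0$ for $\mu$-almost every $x$, then $h_\mu(f)=h_\mu(f,\sA)$.
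\end{proposition}

\begin{proof}
Let $\sB$ be a finite partition whose elements have $\mu$-null boundaries. Pinsker's formula gives
$$
h_\mu(f,\sB)\le h_\mu(f,\sA\vee\sB)=h_\mu(f,\sA)+\lim_{n\to\infty}\tfrac1nH_\mu(\sB^n\mid\sA^\infty).
$$
Since $\sB$ can have arbitrarily small diameter, it suffices to show that the limit is zero.

For $\vep>0$ let $U=\bigcup_{B\in\sB}\{y\in B:d(y,B^c)\le\vep\}$, and let $\sC$ consist of $U^c$ and the sets $B\cap U$, $B\in\sB$. As $\vep\to0$ we have $\mu(U)\to0$, and hence $H_\mu(\sC)\to0$. Two points at distance at most $\vep$ that lie in the same element of $\sC$ also lie in the same element of $\sB$.

Let $\mu_x$ be the conditional measure on $\sA^\infty(x)$. For almost every $x$, this set can be split into $e^{o(n)}$ Borel pieces whose first $n$ iterates have diameter at most $\vep$. On each piece, the element of $\sC^n$ determines the element of $\sB^n$. So $\frac1nH_{\mu_x}(\sB^n\mid\sC^n)\to0$. These functions of $x$ are bounded by $\log\#\sB$, and dominated convergence gives
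$$
\lim_{n\to\infty}\tfrac1nH_\mu(\sB^n\mid\sA^\infty)\le\lim_{n\to\infty}\tfrac1nH_\mu(\sC^n\mid\sA^\infty)\le H_\mu(\sC).
$$
Now let $\vep\to0$.
\end{proof}

\section{Application 1: flows away from tangencies}\label{s.tangency}

In this section $X\notin\Cl(\cT)$. We use the Riemannian metric induced from $\RR^m$, which only changes $\beta_0$ by a bounded factor. As in~\cite{LVY} and~\cite{SYY}, the reason for Theorem~\ref{m.tangency} is that a typical Bowen ball is at most one-dimensional transversally to the flow. We check this by comparing pairs of orbits, which avoids the construction of fake foliations.

\subsection{Dominated splittings}
For a regular point $x$ of $Y$, let $\cN_x\subset T_xM$ be the orthogonal complement of $Y(x)$. The {\em linear Poincar\'e flow} $\psi_t:\cN_x\to\cN_{\phi_t(x)}$ is $D\phi_t$ followed by orthogonal projection. By~\eqref{e.gronwall}, $\|\psi_t\|\le e^{\ell|t|}$.

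An invariant splitting $\cN=E^s\oplus E^c\oplus E^u$ over an invariant set of regular points is {\em $T_0$-dominated} if
$$
\|\psi_t|_{E(x)}\|\cdot\|\psi_{-t}|_{F(\phi_t(x))}\|\le\tfrac12\quad\text{for all $x$ and all }t\ge T_0,
$$
both for $(E,F)=(E^s,E^c\oplus E^u)$ and for $(E,F)=(E^s\oplus E^c,E^u)$. Bundles may be trivial, and conditions on a trivial bundle are void. We use three standard properties. The angles of such a splitting are bounded below in terms of $\ell$ and $T_0$. Domination passes to limits at regular points. Along a given orbit, the splitting is determined by its dimensions.

Here are the two results that we quote. The first is the version for flows of a theorem of Wen~\cite{W04}.\footnote{We use it as published in~\cite{GY} and restated in \cite[Lemma 4.1]{GYZ}. Xiao~\cite{X} gives a detailed proof of a weaker form of the product estimates. Theorem~\ref{m.partition} does not depend on either version.}

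\begin{theorem}[{\cite[Lemma 2.9]{GY}}]\label{t.GY}
There are an open $C^1$ neighborhood $\cU_0$ of $X$ and constants $C,\lambda,T_0>0$ with the following property. Every periodic orbit $\gamma$ of every $Y\in\cU_0$ with period $p\ge T_0$ has a $T_0$-dominated splitting with $\dim E^c\le1$. Moreover, for $x\in\gamma$ and $0=t_0<\dots<t_n=p$ with all $t_{i+1}-t_i\ge T_0$,
$$
\prod_{i<n}\|\psi_{t_{i+1}-t_i}|_{E^s(\phi_{t_i}(x))}\|\le Ce^{-\lambda p},\qquad
\prod_{i<n}\|\psi_{t_i-t_{i+1}}|_{E^u(\phi_{t_{i+1}}(x))}\|\le Ce^{-\lambda p}.
$$
\end{theorem}

\begin{theorem}[{Ergodic closing lemma \cite{Ma82,W96}; see \cite[Lemma 3.8]{YZ}}]\label{t.closing}
Let $\mu$ be an ergodic probability of a $C^1$ vector field $Y$ with $\mu(\Sing(Y))=0$. There are $Y_k\to Y$ in the $C^1$ topology and periodic orbits $\gamma_k$ of $Y_k$ whose invariant probabilities $\mu_k$ converge weakly to $\mu$.
\end{theorem}

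Increase $T_0$ so that $\lambda T_0\ge\log2$. Call an ergodic measure {\em non-trivial} if it is carried neither by a singularity nor by a periodic orbit. The passage from periodic orbits to such measures is well known; compare \cite{C,LVY,SGW}.

\begin{lemma}\label{l.splitting}
Let $\mu$ be a non-trivial ergodic measure of $Y\in\cU_0$. The regular part of $\supp\mu$ has a $T_0$-dominated splitting with $\dim E^c\le1$. There is $T\in[T_0,T_0+1]$ such that, for $\mu$-almost every $x$, the points $x_j=\phi_{jT}(x)$ satisfy
\begin{equation}\label{e.birkhoff}
\begin{aligned}
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\log\|\psi_T|_{E^s(x_{-j})}\|&\le-\log2,\\
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\log\|\psi_{-T}|_{E^u(x_j)}\|&\le-\log2.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The measure $\mu$ is ergodic for $\phi_T$ for all but countably many $T$~\cite{PS}. Fix such a $T\in[T_0,T_0+1]$, and take $\gamma_k$ from Theorem~\ref{t.closing}. The periods $p_k$ tend to infinity because $\mu$ is non-trivial. Along a subsequence, the splittings of Theorem~\ref{t.GY} have constant dimensions.

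Every regular point $x\in\supp\mu$ is a limit of points $z_k\in\gamma_k$. By uniqueness, the splittings at any such points converge to one dominated splitting at $x$. Thus the functions $g_k=\log\|\psi^{Y_k}_T|_{E^s}\|$ and $g=\log\|\psi^Y_T|_{E^s}\|$ satisfy $g_k(z_k)\to g(x)$. They are uniformly bounded and $\mu(\Sing(Y))=0$, so $\int g_k\,d\mu_k\to\int g\,d\mu$.

Apply Theorem~\ref{t.GY} with all steps equal to $T$ except for a last step in $[T,2T)$. Taking logarithms and integrating over $\gamma_k$ gives
$$(p_k/T)\int g_k\,d\mu_k\le-\lambda p_k+O(1).$$
Hence $\int g\,d\mu\le-\lambda T\le-\log2$, and Birkhoff's theorem gives the first inequality. The second is symmetric.
\end{proof}

\subsection{The entropy of a scaled Bowen ball}

\begin{proposition}\label{p.ball}
There is $\beta>0$ such that, for every $Y$ close to $X$ and every non-trivial ergodic measure $\mu$ of $Y$, we have $h_{top}(\Gamma_\beta(x),\phi_1)=0$ for $\mu$-almost every $x$.
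\end{proposition}

\begin{proof}
Take $T$ and $x$ as in Lemma~\ref{l.splitting}, and put $s_j=|Y(x_j)|$. The constants in $O(\cdot)$ depend only on $X$. We write $o(1)$ for a quantity that is as small as we wish when $\beta$ is small and $Y$ is close to $X$, uniformly in all other data.

\medskip
\noindent{\em Step 1. Comparing two orbits.}
Since $Y$ is Lipschitz, \eqref{e.taylor} gives
\begin{equation}\label{e.slide}
\phi_t(q)-q=t\big(Y(x_j)+O(\beta)s_j\big)\quad\text{if }|q-x_j|=O(\beta)s_j\text{ and }t=O(\beta).
\end{equation}
So, for $y\in\Gamma_\beta(x)$, the function $t\mapsto\langle\phi_{jT+t}(y)-x_j,Y(x_j)\rangle$ changes sign on $[-2\beta,2\beta]$. Choose a zero $\tau_j(y)$ in this interval and put $y_j=\phi_{jT+\tau_j(y)}(y)$. Then $|y_j-x_j|=O(\beta)s_j$.

Given $y,z\in\Gamma_\beta(x)$, let $\theta_j=\tau_j(z)-\tau_j(y)$, and let $w_j$ be the orthogonal projection of $z_j-y_j$ to $T_{x_j}M$. As $z_j-y_j\perp Y(x_j)$, we have $w_j\in\cN_{x_j}$. As $y_j$ and $z_j$ are points of $M$ close to $x_j$, we have $z_j-y_j=w_j+o(1)|w_j|$.

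Put $t=T+\tau_{j+1}(y)-\tau_j(y)$. Then $y_{j+1}=\phi_t(y_j)$ and $z_{j+1}=\phi_{\theta_{j+1}-\theta_j}(\phi_t(z_j))$. By~\eqref{e.slide} and the joint continuity of $D\phi^Y_t(q)$ in $(Y,t,q)$,
$$
z_{j+1}-y_{j+1}=D\phi_T(x_j)w_j+o(1)|w_j|+(\theta_{j+1}-\theta_j)\big(Y(x_{j+1})+O(\beta)s_{j+1}\big).
$$
Take first the component along $Y(x_{j+1})$, and then the component in $\cN_{x_{j+1}}$. Since $s_{j+1}$ is comparable to $s_j$, we obtain
\begin{equation}\label{e.step}
|\theta_{j+1}-\theta_j|=O(|w_j|/s_j),\qquad w_{j+1}=\psi_Tw_j+o(1)|w_j|.
\end{equation}
Since $\psi_{\pm T}$ are bounded, also $w_j=\psi_{-T}w_{j+1}+o(1)|w_{j+1}|$.

\medskip
\noindent{\em Step 2. The central component is the largest.}
The norm $|w|_*=\max\{|w^s|,|w^c|,|w^u|\}$ given by the splitting is uniformly equivalent to $|w|$. We claim that $|w_j|_*=|w^c_j|$ for all $j$.

Suppose that $|w_j|_*=|w_j^u|>0$, and put $m_j=\|\psi_{-T}|_{E^u(x_{j+1})}\|^{-1}\ge e^{-\ell T}$. If the error in~\eqref{e.step} is small enough, domination gives
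$$
|w^u_{j+1}|\ge\tfrac34m_j|w_j|_*\ge\max\{|w^s_{j+1}|,|w^c_{j+1}|\}.
$$
So the same situation holds at time $j+1$, and by induction at all later times. By~\eqref{e.birkhoff}, $|w_n|$ then grows exponentially as $n\to+\infty$, at rate at least $\log\frac32$. This is impossible because $M$ is bounded. Reversing time excludes $|w_j|_*=|w^s_j|>0$, and the claim follows.

\medskip
\noindent{\em Step 3. Counting.}
If $E^c$ is trivial, then all $w_j$ vanish, and we put $\xi_j=0$. Otherwise choose unit vectors $e_j\in E^c(x_j)$ with $\psi_Te_j=a_je_{j+1}$ and $a_j>0$, so that $a_j\ge e^{-\ell T}$. Let $\xi_j(y)e_j$ be the $E^c$-component of the orthogonal projection of $y_j-x_j$ to $\cN_{x_j}$. By Step 2 and~\eqref{e.step},
\begin{align*}
|\xi_j(z)-\xi_j(y)|&=|w_j|_*,\\
\xi_{j+1}(z)-\xi_{j+1}(y)&=(a_j+o(1))\,(\xi_j(z)-\xi_j(y)).
\end{align*}
Thus the sign of $\xi_j(z)-\xi_j(y)$ does not depend on $j$. In either case, the function $V_n=\sum_{j=0}^n\xi_j/s_j$ on $\Gamma_\beta(x)$ satisfies
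$$
|V_n|=O(n),\qquad |V_n(z)-V_n(y)|=\sum_{j=0}^n|w_j|_*/s_j.
$$
Summing the first estimate in~\eqref{e.step}, and using $s_j=O(1)$, we get for $0\le j\le n$
\begin{align*}
|\phi_{jT}(z)-\phi_{jT}(y)|&=O(|w_j|+|\theta_j|)\\
&=O\big(|\tau_0(z)-\tau_0(y)|+|V_n(z)-V_n(y)|\big).
\end{align*}
The map $(\tau_0,V_n)$ takes values in a rectangle of size $O(1)\times O(n)$. Hence, for $\vep<1$, a subset of $\Gamma_\beta(x)$ that is $(n,\vep)$-separated for $\phi_T$ has $O(n/\vep^2)$ points. So $\Gamma_\beta(x)$ has zero entropy for $\phi_T$, and by~\eqref{e.gronwall} also for $\phi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.tangency}]
Let $G_\beta=\{x:h_{top}(\Gamma_\beta(x),\phi_1)=0\}$. This set is invariant under the flow. It is Borel because $x\mapsto\Gamma_\beta(x)$ has closed graph, so that the number of open $(n,\vep)$-balls needed to cover $\Gamma_\beta(x)$ is upper semi-continuous in $x$.

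Take $\beta$ from Proposition~\ref{p.ball} with $\ell\beta\le1$, and put $\beta_0=\beta/3$. Then $G_{\beta_0}$ contains the singularities and has full measure for every non-trivial ergodic measure. By ergodic decomposition, it remains to show that it contains every periodic point $x$.

Suppose not, and let $p$ be the period of $x$. The set $\Gamma_{\beta_0}(x)$ is compact and $\phi_p$-invariant. By the variational principle it carries a $\phi_p$-ergodic measure $\nu$ of positive entropy. Then $\frac1p\int_0^p(\phi_t)_*\nu\,dt$ is a non-trivial ergodic measure of the flow, so $\nu(G_\beta)=1$. Pick $y\in G_\beta\cap\Gamma_{\beta_0}(x)$. Since $|Y(\phi_t(y))|\ge\frac23|Y(\phi_t(x))|$ for all $t$, the triangle inequality gives $\Gamma_{\beta_0}(x)\subset\Gamma_\beta(y)$. So $x\in G_{\beta_0}$, a contradiction.

The last assertion of the theorem follows from Theorem~\ref{m.partition} and Proposition~\ref{p.tail}.
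\end{proof}

\section{Application 2: upper semi-continuity}\label{s.usc}

The boundary of $\sA$ contains the singularities, which may carry mass in the limit. We therefore take limits in the compact space from which $\sA$ was pulled back.

\subsection{A compactification of the regular set}
Define
$$
\iota:M\setminus S\to M\times\HH^S,\qquad\iota(x)=\big(x,([x-\sigma])_{\sigma\in S}\big).
$$
Let $\widehat M$ be the closure of its image, let $\pi:\widehat M\to M$ be the projection, and let $f=\phi_1^X$.

\begin{lemma}\label{l.compact}
The map $\iota f\iota^{-1}$ extends to a homeomorphism $F$ of $\widehat M$ such that:
\begin{enumerate}[label={(\alph*)}]
\item $h_\nu(F)=h_{\pi_*\nu}(f)$ for every $F$-invariant probability $\nu$;
\item if $X_n\to X$ vanish on $S$ and have time-one maps $f_n$, then for each $j\ge0$ the maps $\iota f_n^j$ converge to $F^j\iota$ uniformly on $M\setminus S$.
\end{enumerate}
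\end{lemma}

\begin{proof}
Over $M\setminus S$ the projection $\pi$ is one-to-one. Suppose that $\iota(x_i)$ converges to a point above $\sigma\in S$. Then there are integers $k_i$ such that $\Lambda^{k_i}(x_i-\sigma)$ converges to a non-zero vector $v\in T_\sigma M$, and the limit point is determined by $[v]$. Moreover $\Lambda^{k_i}(f(x_i)-\sigma)\to Bv$, where $B=Df(\sigma)$. So $f$ extends continuously, acting on $\pi^{-1}(\sigma)$ by $[v]\mapsto[Bv]$. The same argument applies to $f^{-1}$.

(a) Since entropy is affine, it suffices to show that invariant measures on $\pi^{-1}(\sigma)$ have zero entropy. For $R>0$, let $W_R\subset T_\sigma M$ be the subspace whose complexification is spanned by the eigenvectors of $B$ with eigenvalues of modulus $R$. By the Jordan form, for each $v\ne0$ the vectors $B^nv/|B^nv|$ approach one of these finitely many subspaces as $n\to+\infty$. By Poincar\'e recurrence, every invariant measure is carried by the images in $\HH$ of the sets $W_R\setminus\{0\}$. On $W_R$, the map $B/R$ preserves some Euclidean norm $|\cdot|'$. So $B$ acts on the compact image of $W_R\setminus\{0\}$ as an isometry of the Riemannian metric $|dv|'/|v|'$, and its entropy there is zero.

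(b) The maps $f_n^j-f^j:M\to\RR^m$ tend to zero in the $C^1$ topology and vanish on $S$. Hence there are $\vep_n\to0$ such that
$$
|f_n^j(x)-f^j(x)|\le\vep_n|x-\sigma|\le\vep_ne^{\ell j}|f^j(x)-\sigma|
$$
for all $x\in M$ and $\sigma\in S$. So $[f_n^j(x)-\sigma]$ and $[f^j(x)-\sigma]$ are uniformly close in $\HH$.
\end{proof}

\subsection{Proof of Theorem~\ref{m.usc}}
Pass to a subsequence along which $h_{\mu_n}(X_n)$ tends to its upper limit. We may assume that these entropies are positive. After conjugating by the maps $h_{X_n}$ of~\eqref{e.h}, we may also assume that every $X_n$ vanishes on $S$.

We next reduce to the case $\mu_n(S)=0$. Let $b_n=\mu_n(M\setminus S)>0$, and let $\mu_n'$ be the normalized restriction of $\mu_n$ to $M\setminus S$. Along a subsequence, $b_n\to b$ and $\mu_n'\to\mu'$, and the measure $\mu-b\mu'$ is carried by $S$. Thus $h_{\mu_n}(X_n)=b_nh_{\mu'_n}(X_n)$ and $h_\mu(X)=b\,h_{\mu'}(X)$. It therefore suffices to treat $\mu_n'\to\mu'$.

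So assume that $\mu_n(S)=0$. Along a further subsequence, $\iota_*\mu_n$ converges to a probability $\nu$ on $\widehat M$ with $\pi_*\nu=\mu$. By Lemma~\ref{l.compact}(b), for each $k$,
\begin{equation}\label{e.joint}
(\iota,\iota f_n,\dots,\iota f_n^{k-1})_*\mu_n\longrightarrow(\id,F,\dots,F^{k-1})_*\nu.
\end{equation}
Comparing the two marginals for $k=2$ shows that $\nu$ is $F$-invariant.

Fix $\delta\le\frac12$ with $C_0\delta\le\beta_0$. Every point of $\HH$ has a $\delta$-small neighborhood. So we can choose the partitions $\sQ$ and $\sP$ in~\eqref{e.A} with boundaries that are null for the corresponding marginals of $\nu$. The product partition $\widehat\sA=\sQ\times\sP^S$ then has $\nu$-null boundaries, and its preimage under $\iota$ is the restriction of $\sA$ to $M\setminus S$.

By~\eqref{e.inclusion}, Theorem~\ref{m.tangency} and Proposition~\ref{p.tail}, we have $h_{\mu_n}(X_n)=h_{\mu_n}(f_n,\sA)$ for large $n$. Together with~\eqref{e.joint}, this gives for every $k$
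$$
\limsup_{n\to\infty}h_{\mu_n}(X_n)\le\lim_{n\to\infty}\frac1kH_{\mu_n}\Big(\bigvee_{j=0}^{k-1}f_n^{-j}\sA\Big)=\frac1kH_\nu\Big(\bigvee_{j=0}^{k-1}F^{-j}\widehat\sA\Big).
$$
As $k\to\infty$, the right-hand side tends to $h_\nu(F,\widehat\sA)\le h_\nu(F)$. By Lemma~\ref{l.compact}(a), $h_\nu(F)=h_\mu(X)$. \qed

\end{document}
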